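\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\att}{\theta_{\text{ATT}}}
\newcommand{\attm}{\theta_{\text{ATT}}^{\text{M}}}
\newcommand{\attdid}{\theta_{\text{ATT}}^{\text{DID}}}

\begin{document}
\title{Between Matching and Difference in Differences:\\ Three Periods Identify the Treatment Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matching corrects for selection on lagged outcomes, and Difference-in-Differences (DID) corrects for selection on fixed effects. When participants select on both, each is generally biased. We show that three periods of panel data point identify the average treatment effect on the treated, and the whole counterfactual distribution, under arbitrary joint selection. Untreated outcomes are unknown increasing transformations, one for each period, of a process that is stationary given the fixed effect. The fixed effect may have any dimension, and no Markov, reversibility, or completeness condition is imposed. The argument rests on units whose rank does not change, for whom it is irrelevant whether selection comes before or after a transition. This yields a differential equation for the counterfactual time effect, whose solution is unique under a Lipschitz condition and a tail condition. If selection depends on $k$ lags, then $k+1$ pre-treatment periods and one post-treatment period suffice, and $k$ pre-treatment periods do not. With $\beta$-smooth densities on bounded supports, solving the estimated equation attains the minimax rate $n^{-\beta/(2\beta+1)}$.

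\medskip\noindent
{\bf Keywords:} Ashenfelter dip, difference in differences, fixed effect, identification, matching, stayer.
\end{abstract}

\section{Introduction}

LaLonde (1986) asked whether observational data can reproduce the result of an experiment. Much of the ensuing work compares matching on lagged outcomes (M), difference-in-differences (DID), and their hybrid (DIDM) as ways of estimating the average treatment effect on the treated (ATT). Park and Sasaki (2024) document the ordering M $\le$ DIDM $\le$ DID and derive it from negative selection. Their bracket contains the ATT whenever one of the three methods is exactly right.

Their evidence suggests that none of the three may be right. In the job training studies of Heckman et al.\ (1998) and Smith and Todd (2005), they find M below the experimental benchmark and DID above it. This is what we should expect if people enroll both because their earnings are permanently low and because they have just had a bad year (Ashenfelter, 1978). Matching misses the first motive, and DID misses the second. The remaining question is where the ATT lies when both are at work.

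We show that one additional pre-treatment period answers it. We write the untreated outcome as $Y_t(0)=h_t(U_t)$, where $h_t$ is an unknown increasing function and $U_t$ is stationary given a fixed effect $\alpha$. The probability of treatment is any function of $\alpha$ and the last pre-treatment outcome $Y_0$. Our main result, Theorem \ref{thm:main}, recovers $h_1$, and hence the ATT, from periods $-1$, $0$, and $1$.

The idea is simple. Compare the transitions of the control group from period $-1$ to $0$ and from period $0$ to $1$. Selection acts on the end of the first transition and on the start of the second, so the two have different distributions. For a \emph{stayer}, whose rank is the same at the start and at the end, this distinction disappears. Stayers at a given rank are therefore equally frequent in the two transitions. The equality holds for every value of the fixed effect, so we never need to recover that effect or its distribution. Written in terms of observed densities, it is a first-order differential equation for $h_1$.

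Theorem \ref{thm:general} extends the result to selection on several lags and to every post-treatment horizon. It also shows that the number of periods cannot be reduced. Theorem \ref{thm:rate} gives an estimator and proves that its rate is optimal.

\section{Relation to the Literature}

First, the paper builds on the bracketing results of Angrist and Pischke (2009, Section 5), Ding and Li (2019), and Park and Sasaki (2024). Park and Sasaki (2026) study the choice among the three estimands by minimax regret. These papers compare given estimands, whereas we identify the ATT in a model in which all of them can be biased. Ghanem, Sant'Anna, and W\"uthrich (2022) and Marx, Tamer, and Tang (2024) explain why parallel trends generally fails in such a model. Marx, Tamer, and Tang also note that mean stationarity identifies the ATT when there is no time effect. The unknown time effect is the obstacle that we address.

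Second, two nonparametric approaches already allow selection on both fixed effects and past outcomes. One lets the number of pre-treatment periods grow. Zhang (2026) matches units on long histories that must be informative about the fixed effect; see also Arkhangelsky and Hirshberg (2023) on synthetic control. The other treats a few periods as measurements of the latent variable (Hu and Shum, 2012; Sasaki, 2015; Deaner, 2018; Ishimaru, 2026). It requires Markov or conditional independence restrictions together with completeness, which in effect bounds the dimension of the heterogeneity by the number of measurements. To our knowledge, ours is the first nonparametric result under joint selection and unknown time effects that needs neither a long panel nor completeness. The price is time homogeneity, which several of these papers do not impose, so the assumptions are not nested.

The closest idea is symmetric DID, which compares periods equally far before and after the selection date (Heckman and Robb, 1985; Ashenfelter and Card, 1985; Chab\'e-Ferret, 2015). It needs additive time effects and a selection bias that is symmetric in time. Our equation can be read as the part of that symmetry which survives for irreversible processes.

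Finally, the outcome model is that of changes-in-changes (Athey and Imbens, 2006), with time homogeneity in the spirit of Chernozhukov et al.\ (2013). Callaway and Li (2019) use a related stability condition on copulas. Units whose \emph{regressors} stay fixed are used for identification by Evdokimov (2010), Graham and Powell (2012), and Hoderlein and White (2012). We borrow the term, but our stayers are defined by the rank of the \emph{outcome}.

\section{The Setup and Definitions}

Treatment $W\in\{0,1\}$ is assigned after period $0$, and $\pi=P(W=1)\in(0,1)$. We observe $W$, $Y_t=Y_t(0)$ for $t\in\{-1,0\}$, and $Y_1=Y_1(W)$. Potential outcomes are integrable, and $Y_1(1)$ is otherwise unrestricted. The target is
\[
\att=E[Y_1(1)-Y_1(0)\mid W=1].
\]

\subsection{The M and DID Estimands}

The two ends of the bracket are
\begin{align*}
\attm&=E[Y_1\mid W=1]-E\big[E[Y_1\mid W=0,Y_0]\bigm| W=1\big],\\
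\attdid&=E[Y_1-Y_0\mid W=1]-E[Y_1-Y_0\mid W=0].
\end{align*}
With $Y_0$ as the matching criterion, DIDM coincides with M.

\subsection{The Time Effect as the Key Unknown}

Let $Y_t(0)=h_t(U_t)$, where $h_t$ is increasing and the distribution of $U_t$ does not depend on $t$. We normalize $h_0$ to the identity, so $U_0=Y_0$. Then $h_t(y)$ is the untreated outcome in period $t$ that has the same population rank as $y$ has in period $0$. Since $E[Y_1]-E[Y_1(0)]=\pi\att$,
\begin{equation}\label{eq:att}
\att=\frac{E[Y_1]-E[h_1(Y_0)]}{\pi}.
\end{equation}
The function $h_{-1}$ can be read off the distribution functions $F_{-1}$ and $F_0$ of $Y_{-1}$ and $Y_0$. The function $h_1$ cannot be found in this way, because $Y_1(0)$ is seen only in the selected control group.

By a density \emph{on} $\{W=0\}$ we mean $P(W=0)$ times the conditional density given $W=0$. Let
\begin{align*}
p^+(y,z)&=\text{the density of $(Y_0,Y_1)$ on $\{W=0\}$ at $(y,z)$},\\
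p^-(y,x)&=\text{the density of $(Y_0,Y_{-1})$ on $\{W=0\}$ at $(y,x)$}.
\end{align*}

\section{The Stayer Equation: A Parametric Approach}\label{sec:param}

We first illustrate the problem in the familiar model
\begin{equation}\label{eq:param}
Y_t(0)=\delta_t+\alpha+\xi_t,\qquad \xi_t=\rho\xi_{t-1}+\epsilon_t,\qquad W=1\{\lambda_1\alpha+\lambda_2Y_0+\nu<0\}.
\end{equation}
Here $\delta_0=0$, $0\le\rho<1$, $\lambda_1,\lambda_2>0$, and $\xi_t$ is stationary. The variables $\alpha$, $\nu$, and $\epsilon_t$ are independent nondegenerate normals, and $\alpha$ and $\epsilon_t$ have mean zero. Because $E[Y_1(0)\mid\alpha,Y_0,W]=\delta_1+(1-\rho)\alpha+\rho Y_0$, we have
\begin{align*}
\attm-\att&=(1-\rho)\,E\big[E[\alpha\mid Y_0,W=1]-E[\alpha\mid Y_0,W=0]\bigm|W=1\big]<0,\\
\attdid-\att&=(1-\rho)\big(E[\xi_0\mid W=0]-E[\xi_0\mid W=1]\big)>0.
\end{align*}
Thus the ATT is strictly inside the bracket.

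A stationary Gaussian process is time reversible. Hence $p^+(y,v+\delta_1)=p^-(y,v+\delta_{-1})$ for all $(y,v)$, which is why symmetric DID works in \eqref{eq:param}. Reversibility is special. It fails for the autoregression in \eqref{eq:param} as soon as $\rho>0$ and the shocks are not normal (Weiss, 1975). It also fails if earnings tend to fall abruptly and recover slowly.

On the diagonal $v=y$, however, reversing a transition changes nothing. The equality
\[
p^+(y,y+\delta_1)=p^-(y,y+\delta_{-1})
\]
therefore needs no reversibility. It also provides one restriction for each $y$, enough to replace the constant $\delta_1$ by an unknown function. The next section makes both points precise.

\section{Point Identification in Nonparametric Frameworks}\label{sec:main}

Let $\alpha$ be a random element of an arbitrary measurable space.

\begin{assumption}\label{a:model}
The following conditions hold.
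\begin{enumerate}[(i)]
\item For $t=-1,0,1$, $Y_t(0)=h_t(U_t)$, where $U_t$ takes values in an open interval $I$ and $h_t$ is a $C^1$ bijection from $I$ to an open interval $I_t$, with $h_t'>0$ and $h_0(y)=y$. Given $\alpha$, the pairs $(U_{-1},U_0)$ and $(U_0,U_1)$ have the same distribution.
\item $P(W=1\mid\alpha,U_{-1},U_0,U_1)=e(\alpha,U_0)$ for a measurable function $e$.
\item The distribution in (i) has a density $f(u,v\mid\alpha)$ that is continuous on $I^2$, with $E[\sup_K f(\cdot\mid\alpha)]<\infty$ for every compact $K\subset I^2$. Moreover, $E[(1-e(\alpha,u))f(u,v\mid\alpha)]>0$ for all $u,v\in I$.
\end{enumerate}
\end{assumption}

Part (i) is time homogeneity. Each unit may have its own mean, volatility, persistence, and nonlinear dynamics, and these need not be Markov. Part (ii) places no restriction on $e$, which may be discontinuous, non-monotone, or deterministic. Time-invariant gains and costs of treatment can be included in $\alpha$. Part (ii) does exclude advance knowledge of the period-$1$ shock. Part (iii) requires that control units be present throughout $I^2$, but it does not require overlap given $\alpha$.

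Under Assumption \ref{a:model}, a change of variables gives
\begin{align}
p^+(y,h_1(v))\,h_1'(v)&=E[(1-e(\alpha,y))\,f(y,v\mid\alpha)],\label{eq:plus}\\
p^-(y,h_{-1}(v))\,h_{-1}'(v)&=E[(1-e(\alpha,y))\,f(v,y\mid\alpha)],\label{eq:minus}
\end{align}
where the expectations are over $\alpha$. By dominated convergence, these versions of $p^\pm$ are continuous in their second argument. By Fubini's theorem, any two versions with this property agree, for almost every $y$, at all values of the second argument. Thus the data determine $p^\pm(y,\cdot)$ for almost every $y$, and conditions on $p^\pm$ below are needed only for almost every $y$.

\begin{assumption}\label{a:unique}
The following conditions hold.
\begin{enumerate}[(i)]
\item $\log p^+(y,z)$ is Lipschitz in $z$, uniformly on each compact subset of $I\times I_1$.
\item There are $a<b$ in $I$ and a positive, continuous, integrable function $\omega$ on $I_1$ such that
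\[
\frac{p^+(y,z)}{\omega(z)}\le\frac{p^+(y,h_1(y))}{\omega(h_1(y))}
\]
whenever $y\ge b$ and $z\ge h_1(y)$, and whenever $y\le a$ and $z\le h_1(y)$.
\end{enumerate}
\end{assumption}

Part (ii) is a tail condition. It says that a control unit already in a tail is not too likely to move farther out, relative to staying. Fix $z_0\in I_1$. The condition holds in each of the following cases.
\begin{itemize}
\item $I_1$ is bounded, and $p^+$ is bounded away from zero and uniformly Lipschitz in $z$. Take $\omega(z)=e^{C|z-z_0|}$ with $C$ large.
\item $I_1=\mathbb R$, and $\partial_z\log p^+$ is at most $-\kappa<0$ on the first region in (ii) and at least $\kappa$ on the second. Take $\omega(z)=e^{-\kappa|z-z_0|}$.
\end{itemize}
In both cases we choose $a$ and $b$ with $h_1(a)\le z_0\le h_1(b)$. The second case covers model \eqref{eq:param}; see Appendix \ref{app:param}. The condition is invariant to increasing $C^1$ changes of scale with positive derivative, since $\omega$ can be transformed as a density.

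We call a quantity \emph{identified} if it takes the same value in every structure that satisfies Assumption \ref{a:model} and generates the observed distribution. The competing structures need not satisfy Assumption \ref{a:unique}.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{a:model} holds. Then $h_{-1}=F_{-1}^{-1}\circ F_0$, and $h_1$ solves the stayer equation
\begin{equation}\label{eq:stayer}
p^+(y,h_1(y))\,h_1'(y)=p^-(y,h_{-1}(y))\,h_{-1}'(y).
\end{equation}
If Assumption \ref{a:unique} also holds, then $h_1$ is the only increasing $C^1$ bijection from $I$ to $I_1$ that solves \eqref{eq:stayer} almost everywhere. Consequently, $\att$ is identified by \eqref{eq:att}, and the joint distribution of $(Y_0,Y_1(0))$ given $W=1$ is identified by
\begin{equation}\label{eq:dist}
E[\varphi(Y_0,Y_1(0))\mid W=1]=\frac{E[\varphi(h_{-1}^{-1}(Y_{-1}),h_1(Y_0))]-E[(1-W)\varphi(Y_0,Y_1)]}{\pi}
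\end{equation}
for every bounded measurable $\varphi$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First, $U_{-1}$ has the same distribution as $U_0=Y_0$, whose density is positive on $I$. This gives $h_{-1}=F_{-1}^{-1}\circ F_0$. Setting $v=y$ in \eqref{eq:plus} and \eqref{eq:minus} makes their right-hand sides equal, which proves \eqref{eq:stayer}.

Second, let $g:I\to I_1$ be an increasing $C^1$ bijection that solves \eqref{eq:stayer}. Then
\begin{equation}\label{eq:ratio}
g'(y)=h_1'(y)\,\frac{p^+(y,h_1(y))}{p^+(y,g(y))}\qquad\text{for almost every }y.
\end{equation}
Over a compact subinterval of $I$, the graphs of $g$ and $h_1$ lie in a compact rectangle. Assumption \ref{a:unique} (i) and \eqref{eq:ratio} therefore give $|g'-h_1'|\le C|g-h_1|$ almost everywhere on that subinterval. By Gr\"onwall's inequality, $g=h_1$ on $I$ if the two agree at a single point. Otherwise, by continuity, either $g>h_1$ throughout or $g<h_1$ throughout.

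Third, suppose that $g>h_1$. Assumption \ref{a:unique} (ii) with $z=g(y)$, together with \eqref{eq:ratio}, yields
\begin{equation}\label{eq:omega}
\omega(g(y))\,g'(y)\ge\omega(h_1(y))\,h_1'(y)
\end{equation}
for almost every $y\ge b$. Both functions map onto $I_1$, so integration gives
\[
\int_{g(b)}^{\sup I_1}\omega\ \ge\ \int_{h_1(b)}^{\sup I_1}\omega .
\]
This is impossible, because $\omega$ is positive and integrable and $g(b)>h_1(b)$. If instead $g<h_1$, then \eqref{eq:omega} holds for almost every $y\le a$. Integration gives $\int_{\inf I_1}^{g(a)}\omega\ge\int_{\inf I_1}^{h_1(a)}\omega$, which is again impossible. Hence $g=h_1$.

Finally, consider any structure that satisfies Assumption \ref{a:model} and generates the same data. Its intervals $I$ and $I_1$ are the interiors of the supports of $Y_0$ and of $Y_1$ given $W=0$, so they are the same as ours. By the first step, it has the same $h_{-1}$, and its period-$1$ time effect solves \eqref{eq:stayer} almost everywhere. That time effect is therefore $h_1$. By Assumption \ref{a:model} (i), $(Y_0,Y_1(0))$ has the same population distribution as $(h_{-1}^{-1}(Y_{-1}),h_1(Y_0))$. Subtracting the contribution of the control group gives \eqref{eq:att} and \eqref{eq:dist}.
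\end{proof}

The theorem spares the researcher a choice between the two classical designs. If $e$ depends only on $Y_0$, then $\att=\attm$, so \eqref{eq:att} returns the matching estimand. If $e$ depends only on $\alpha$, then $U_0$ and $U_1$ have the same distribution within each group. In that case \eqref{eq:att} returns the changes-in-changes estimand, which is $\attdid$ when time effects are additive.

Between these cases, negative selection places the identified value inside the bracket. The following elementary result does not require either endpoint to be correct.

\begin{proposition}\label{prop:bracket}
Suppose that Assumption \ref{a:model} holds with real-valued $\alpha$ and $h_1(y)=y+\delta_1$. If $e$ is weakly decreasing in both arguments and $\mu(\alpha,Y_0)=E[Y_1(0)\mid\alpha,Y_0]$ is weakly increasing in $\alpha$, then
\[
\attm\le\att\le\attdid .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:bracket}]
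The difference $\attm-\att$ is the mean, over treated units, of $\operatorname{Cov}(W,Y_1(0)\mid Y_0)/\operatorname{Var}(W\mid Y_0)$. The numerator equals $\operatorname{Cov}(e(\alpha,Y_0),\mu(\alpha,Y_0)\mid Y_0)$, which is non-positive by Chebyshev's association inequality.

Next, $\attdid-\att=E[e(\alpha,U_0)(U_1-U_0)]/\{\pi(1-\pi)\}$, because $E[U_1-U_0]=0$. Let $\Psi_\alpha$ be an antiderivative of $e(\alpha,\cdot)$. It is concave and Lipschitz, so $e(\alpha,U_0)(U_1-U_0)\ge\Psi_\alpha(U_1)-\Psi_\alpha(U_0)$. The right-hand side has mean zero given $\alpha$.
\end{proof}

\section{Extension to General Cases}\label{sec:general}

We now allow selection on $k\ge1$ lags and consider effects at later horizons.

\subsection{Setup}

The panel covers periods $-T,\dots,H$. We observe $Y_t=Y_t(0)$ for $t\le0$ and $Y_t=Y_t(W)$ for $t\ge1$. Write $U=(U_{-T},\dots,U_H)$.

\begin{assumption}\label{a:general}
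The following conditions hold.
\begin{enumerate}[(i)]
\item $Y_t(0)=h_t(U_t)$ in every period, with $h_t$ as in Assumption \ref{a:model} (i), and $U$ is strictly stationary given $\alpha$.
\item $P(W=1\mid\alpha,U)=e(\alpha,U_{1-k},\dots,U_0)$. At each given point of $I^k$, the function $e(\alpha,\cdot)$ is continuous with probability one.
\item Given $\alpha$, every subvector of $U$ has a continuous density whose supremum over each compact set has finite expectation. For a subvector containing $(U_{1-k},\dots,U_0)$, the expectation of $1-e$ times this density is everywhere positive.
\end{enumerate}
\end{assumption}

Part (ii) permits threshold rules with a continuously distributed threshold. The expectations in (iii) are the densities on $\{W=0\}$. They are continuous by dominated convergence, so their observable counterparts are determined at every point. We define conditional distributions by normalizing these continuous densities. The normalizing integrals are finite by Fatou's lemma.

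Identification is now relative to Assumption \ref{a:general}. As before, $h_t=F_t^{-1}\circ F_0$ is known for $t\le0$, where $F_t$ is the distribution function of $Y_t$. Redefine $p^+(y,z)$ and $p^-(y,x)$ as the densities on $\{W=0\}$ of
\[
(Y_{1-k},\dots,Y_0,Y_1)\quad\text{and}\quad(Y_{1-k},\dots,Y_0,Y_{-k}),
\]
evaluated at $Y_t=h_t(y)$ for $1-k\le t\le0$, with last coordinate $z$ and $x$, respectively.

\subsection{The General Identification Result}

\begin{theorem}\label{thm:general}
Suppose that Assumptions \ref{a:general} and \ref{a:unique} (i) hold.
\begin{enumerate}[(a)]
\item If $T\ge k$ and Assumption \ref{a:unique} (ii) holds, then $h_1$ is identified.
\item Suppose instead that $T\ge k+1$, and that for some $y_0$ the distribution of $Y_{-k}$ given $W=0$, $Y_t=h_t(y_0)$ for $1-k\le t\le0$, and $Y_1=z$ is a one-to-one function of $z$. Then $h_1$ is identified without Assumption \ref{a:unique} (ii).
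\item In either case, for every $t=1,\dots,H$, the function $h_t$, the distribution of $Y_t(0)$ given $W=1$, and the period-$t$ ATT are identified.
\item For $T=k-1$ and $H=1$, there are structures satisfying Assumptions \ref{a:general} and \ref{a:unique} that generate the same data and have different values of $\att$.
\end{enumerate}
\end{theorem}

For $k=1$, the condition in (b) holds if, among controls with $Y_0=y_0$, the mean of $Y_{-1}$ is strictly increasing in $Y_1$. It involves observables only and is needed at just one value $y_0$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $T\ge k$, define the forward and backward stayer events
\[
S^+(y)=\{U_{1-k}=\dots=U_1=y\},\qquad S^-(y)=\{U_{-k}=\dots=U_0=y\}.
\]
By stationarity, the two have the same density given $\alpha$. On both, the probability of remaining untreated is $1-e(\alpha,y,\dots,y)$. Their densities on $\{W=0\}$ are therefore equal. The same argument applies after adding the coordinate $U_j=v$ to $S^+(y)$ and $U_{j-1}=v$ to $S^-(y)$, for any $j\notin\{1-k,\dots,1\}$ with $j-1$ and $j$ in the panel. Normalizing in $v$ gives
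\begin{equation}\label{eq:shift}
U_j\mid S^+(y),W=0\quad\overset{d}{=}\quad U_{j-1}\mid S^-(y),W=0 .
\end{equation}

(a) Write the first equality in observed coordinates and cancel the common Jacobian $\prod_{t=1-k}^0h_t'(y)$. This gives
\[
p^+(y,h_1(y))\,h_1'(y)=p^-(y,h_{-k}(y))\,h_{-k}'(y).
\]
The right-hand side is known, so the time effect $g$ of any observationally equivalent structure satisfies \eqref{eq:ratio}. The second and third steps in the proof of Theorem \ref{thm:main} show that $g=h_1$.

(b) Take $j=-k$ and $y=y_0$ in \eqref{eq:shift}. The right-hand side involves only pre-treatment periods and is known. The left-hand side is the distribution in the hypothesis at $z=h_1(y_0)$, transformed by the known function $h_{-k}^{-1}$. Injectivity gives $g(y_0)=h_1(y_0)$. Since $g$ still satisfies \eqref{eq:ratio}, the Gr\"onwall step gives $g=h_1$.

(c) Fix any $y$, and let $j\ge2$. Let $F_j^+$ be the distribution function of $Y_j$ given $S^+(y)$ and $W=0$. Let $F_{j-1}^-$ be that of $Y_{j-1}$ given $S^-(y)$ and $W=0$. Both are known once $h_1$ is known, and both are continuous and strictly increasing on their supports. By \eqref{eq:shift},
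\[
h_j=(F_j^+)^{-1}\circ F_{j-1}^-\circ h_{j-1},
\]
so every $h_t$ is identified by induction. The population distribution of $Y_t(0)$ is that of $h_t(Y_0)$. Subtracting the contribution of the control group proves (c).

(d) Let $I=(0,1)$, $\chi(v)=2v-1$, and $0\le\eta\le1/16$. Let $\alpha$ be uniform on $[0,2\pi_*)$, where $\pi_*=3.14\ldots$, and put $r=\cos(2\pi_*(u_{1-k}+\dots+u_0)+\alpha)$. Given $\alpha$, let $(U_{1-k},\dots,U_1)$ have density $1+4\eta\,r\,\chi(u_1)$, and set $e=(2-r)/4$. Any $k$ of these $k+1$ coordinates are independent uniforms, so stationarity holds.

Since $E[r]=0$ and $E[r^2]=1/2$ over $\alpha$, the density is $(1+\eta\chi(u_1))/2$ on $\{W=0\}$ and $(1-\eta\chi(u_1))/2$ on $\{W=1\}$. Let $h_t$ be the identity for $t\le0$, and let
\begin{equation}\label{eq:h1}
h_1(v)=v+\eta(v^2-v),\qquad\text{so that}\qquad h_1'=1+\eta\chi .
\end{equation}
Take $Y_1(1)$ uniform and independent of everything else. For every $\eta$, the observed outcomes are then independent uniforms and $W$ is an independent fair coin. In particular $p^+=1/2$, so Assumption \ref{a:unique} holds. However, \eqref{eq:att} gives $\att=2\{1/2-(1/2-\eta/6)\}=\eta/3$.
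\end{proof}

\begin{remark}[Staggered adoption]
Suppose that adoption occurs at dates $1,2,\dots$, without anticipation. Suppose also that, given $(\alpha,U)$, the probability of being untreated through date $t$ depends only on $(\alpha,U_0,\dots,U_{t-1})$. The proof of (a) uses only control-group densities and the earlier time effects. Provided its assumptions hold at each date, it therefore applies recursively, with $k=t$ and with $W$ indicating treatment by date $t$. Two periods before the first adoption then identify each $h_t$, and hence the average effect at date $t$ among all units treated by then.
\end{remark}

\section{Estimation at the Optimal Rate}\label{sec:rate}

We return to three periods and observe $n$ independent units. Exact stayers have probability zero, so estimation requires smoothing. This section determines the cost.

Fix $\beta\ge2$ and $L\ge4$, and let $\ell=\lceil\beta\rceil-1$. Let $\mathcal H$ consist of the functions on $[0,1]$ or $[0,1]^2$ that are at least $1/L$, whose partial derivatives of orders $0,\dots,\ell$ are bounded by $L$, and whose derivatives of order $\ell$ are H\"older with exponent $\beta-\ell$ and constant $L$. Let $m_t$ be the density of $Y_t$ for $t\le0$. The class $\mathcal S$ consists of the structures that satisfy Assumption \ref{a:model} with
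\[
I=I_{-1}=I_1=(0,1),\qquad |Y_1(1)|\le L,\qquad \pi\ge1/L,\qquad p^+,p^-,m_{-1},m_0\in\mathcal H .
\]
Assumption \ref{a:unique} holds automatically in $\mathcal S$. Since $h_{-1}'=m_0/(m_{-1}\circ h_{-1})$, the stayer equation becomes
\begin{equation}\label{eq:ode}
h_1(y)=\int_0^yG(s,h_1(s))\,ds,\qquad G(y,z)=\frac{p^-(y,h_{-1}(y))\,m_0(y)}{m_{-1}(h_{-1}(y))\,p^+(y,z)} .
\end{equation}

Estimate the four densities with the boundary-corrected kernel of Appendix \ref{app:upper} and bandwidth $b_n=n^{-1/(2\beta+1)}$. Estimate $h_{-1}$ by $\hat h_{-1}=\hat F_{-1}^{-1}\circ\hat F_0$, using empirical distribution functions. Form $\hat G$ by substitution, truncating both densities in the denominator below at $1/(2L)$ and replacing $z$ by its nearest point in $[0,1]$. Let $\hat h_1$ solve \eqref{eq:ode} with $\hat G$ in place of $G$. The solution exists and is unique because $\hat G$ is bounded, measurable, and Lipschitz in $z$. Define
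\[
\hat\theta=\frac{\sum_i\{Y_{i1}-\hat h_1(Y_{i0})\}}{\max\{1,\sum_iW_i\}} .
\]

\begin{theorem}\label{thm:rate}
Let $r_n=n^{-\beta/(2\beta+1)}$. Then
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\ \sup_{\mathcal S}P\big(|\hat\theta-\att|>Mr_n\big)=0 .
\]
Conversely, there is $c>0$ such that, for every $n$ and every estimator $\tilde\theta$,
\[
\sup_{\mathcal S}P\big(|\tilde\theta-\att|\ge c\,r_n\big)\ge1/4 .
\]
\end{theorem}

The proof is in Appendix \ref{app:rate}. The rate is that of estimating a univariate density at a point, whatever the dimension of $\alpha$. It equals $n^{-2/5}$ for $\beta=2$ and approaches $n^{-1/2}$ as the smoothness increases. The root-$n$ rate is not uniformly attainable for any finite $\beta$.

\section{Summary and Discussions}

Under time homogeneity, selection on both fixed effects and lagged outcomes does not prevent point identification in a short panel. With two periods, the ATT is in general not identified. With three, stayers in the control group reveal the counterfactual time effect, and with it the effect of treatment at every quantile. The model is also refutable: \eqref{eq:stayer} must have a solution that maps onto $I_1$, and \eqref{eq:dist} must define a probability distribution.

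The results have limits. Outcomes must be continuously distributed, so a mass of zero earnings is not covered. Selection may not depend on future shocks, or on persistent shocks that $\alpha$ and the last $k$ outcomes do not reveal. Formula \eqref{eq:att} needs the population share $\pi$ and divides estimation error by it, so the method is best suited to large panels with a substantial treated share. Finally, we have shown that the tail condition is sufficient with three periods and can be replaced by an observable condition with four. We have not shown that it is necessary.

\appendix
\section{Detailed Calculations for Section \ref{sec:param}}\label{app:param}

In model \eqref{eq:param}, $U_t=\alpha+\xi_t$, and $f(u,v\mid\alpha)$ is continuous and uniformly bounded. Hence Assumption \ref{a:model} holds. The pair $(U_0,U_1)$ is centered normal with common variance $\sigma^2$ and correlation $\varrho\in(0,1)$. Moreover, $E[\alpha\mid U_0,U_1]$ is a positive multiple of $U_0+U_1$. It follows that $P(W=0\mid U_0=y,U_1=v)=\Phi(c_*+c_0y+c_1v)$ with $c_0,c_1>0$, where $\Phi$ is the standard normal distribution function. Thus
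\[
\partial_v\log p^+(y,v+\delta_1)=-\frac{v-\varrho y}{\sigma^2(1-\varrho^2)}+c_1\frac{\Phi'}{\Phi}(c_*+c_0y+c_1v).
\]
This is locally bounded, which gives Assumption \ref{a:unique} (i). The function $\Phi'/\Phi$ is positive and decreasing. For $v\ge y\ge0$, the derivative is therefore at most $-y/\{\sigma^2(1+\varrho)\}+c_1(\Phi'/\Phi)(c_*)$. For $v\le y\le0$, it is at least $|y|/\{\sigma^2(1+\varrho)\}$. Assumption \ref{a:unique} (ii) follows with $\kappa=1$, for $b$ and $-a$ large.

\section{Proof of Theorem \ref{thm:rate}}\label{app:rate}

\subsection{The Upper Bound}\label{app:upper}

Write $b=b_n$, so that $r_n=b^\beta=(nb)^{-1/2}$. Constants depend only on $(\beta,L)$ and the kernel, and all stochastic orders are uniform over $\mathcal S$. In $\mathcal S$, we have $L^{-2}\le h_{-1}'\le L^2$ and $h_1'\le L^4$.

\paragraph{The kernel.}
Cover $[0,1]$ by subintervals of length comparable to $b$, with bounded overlap. Take a subordinate smooth partition of unity $(\psi_l)$ whose $j$th derivatives are $O(b^{-j})$. Let $\Pi_l$ be the kernel of the $L^2$ projection onto polynomials of degree at most $\ell$ on the $l$th subinterval. Set $K(x,s)=\sum_l\psi_l(x)\Pi_l(x,s)$. Then $K$ vanishes for $|x-s|>Cb$, satisfies $|\partial_x^jK|\le Cb^{-1-j}$ for $j\le2$, and reproduces polynomials of degree at most $\ell$. Put
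\[
\hat p^\pm(y,z)=\frac1n\sum_i(1-W_i)K(y,Y_{i0})K(z,Y_{i,\pm1}),\qquad \hat m_t(y)=\frac1n\sum_iK(y,Y_{it}).
\]

\paragraph{Preliminary bounds.}
Let $q$ be any of the four densities. Taylor's theorem gives $\|E\hat q-q\|_\infty\le Cb^\beta$. Also $\|\nabla E\hat q\|_\infty\le C$, since $q$ is Lipschitz and $\int\partial_xK(x,s)\,ds=0$. Apply Bernstein's inequality on a grid of polynomial size, and use the derivative bounds on $K$ between grid points. This gives
\[
\|\hat q-E\hat q\|_\infty=O_P\Big(\sqrt{\tfrac{\log n}{nb^2}}\Big),\qquad
\|\nabla(\hat q-E\hat q)\|_\infty=O_P\Big(\sqrt{\tfrac{\log n}{nb^4}}\Big).
\]
As $\beta\ge2$, the second bound is $o_P(1)$, and
\begin{equation}\label{eq:square}
\|\hat q-q\|_\infty^2=O_P(b^{2\beta}+b^{2\beta-1}\log n)=o_P(r_n).
\end{equation}
The Dvoretzky--Kiefer--Wolfowitz inequality and $m_{-1}\ge1/L$ give $\|\hat h_{-1}-h_{-1}\|_\infty=O_P(n^{-1/2})$. With probability tending to one, the truncation is inactive and each $\hat q$ is $C$-Lipschitz. On this event, $\hat G$ is bounded by $C$ and is $C$-Lipschitz in $z$.

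\paragraph{Stability of the equation.}
Let $R(y)=\int_0^y(\hat G-G)(s,h_1(s))\,ds$. Then
\[
|\hat h_1-h_1|(y)\le|R(y)|+C\int_0^y|\hat h_1-h_1|,
\]
so Gr\"onwall's inequality gives $\|\hat h_1-h_1\|_1\le e^C\|R\|_1$. Replacing $\hat h_{-1}$ by $h_{-1}$ in $\hat G$ changes $R$ by $O_P(n^{-1/2})$. Linearizing the ratio and using \eqref{eq:square}, we have, uniformly in $y$,
\begin{align*}
R(y)=\int_0^yh_1'(s)\bigg[&\frac{\hat p^--p^-}{p^-}(s,h_{-1}(s))-\frac{\hat p^+-p^+}{p^+}(s,h_1(s))\\
&+\frac{\hat m_0-m_0}{m_0}(s)-\frac{\hat m_{-1}-m_{-1}}{m_{-1}}(h_{-1}(s))\bigg]ds+o_P(r_n).
\end{align*}

Each of the four integrals has mean $O(b^\beta)$ and is, up to a constant, an average of independent terms. For $\hat p^\pm$, the $i$th term is bounded in absolute value by
\[
Cb^{-1}(1-W_i)\,1\{|Y_{i,\pm1}-h_{\pm1}(Y_{i0})|\le Cb\},
\]
because $h_{\pm1}$ is Lipschitz. Its second moment is $O(1/b)$, since $p^\pm\le L$. For $\hat m_0$ and $\hat m_{-1}$, the terms are bounded, because $h_{-1}'\ge L^{-2}$. Each integral therefore has mean square $O(b^{2\beta}+(nb)^{-1})=O(r_n^2)$, uniformly in $y$. Integrating over $y$ yields $\|R\|_1=O_P(r_n)$.

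\paragraph{The ATT.}
Integration by parts gives
\[
\Big|\frac1n\sum_i\hat h_1(Y_{i0})-E[h_1(Y_0)]\Big|\le\|\hat h_1'\|_1\|\hat F_0-F_0\|_\infty+L\|\hat h_1-h_1\|_1=O_P(r_n).
\]
The sample means of $Y_1$ and $W$ have errors $O_P(n^{-1/2})$, and $\pi\ge1/L$. The upper bound follows from \eqref{eq:att}.

\subsection{The Lower Bound}

We modify the example in Theorem \ref{thm:general} (d) so that the third period reveals as little as possible. Let $N=\lceil n^{1/(2\beta+1)}\rceil$. Let $\alpha=(j,\zeta)$ be uniform on $\{N+1,\dots,2N\}\times[0,2\pi_*)$, and put $r(u)=\cos(2\pi_*ju+\zeta)$. Given $\alpha$, let $(U_{-1},U_0,U_1)$ have density
\[
1+4\eta\,r(x)\chi(u)+4\eta\,r(u)\chi(v),\qquad (x,u,v)\in(0,1)^3,
\]
where $0\le\eta\le1/16$. Set $e(\alpha,u)=(2-r(u))/4$. Since $r$ and $\chi$ integrate to zero, both consecutive pairs have density $1+4\eta\,r(u)\chi(v)$. Let $h_{-1}$ be the identity, let $h_1$ be given by \eqref{eq:h1}, and let $Y_1(1)$ be an independent uniform. Then Assumption \ref{a:model} holds, $\pi=1/2$, and $\att=\eta/3$.

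Over $\alpha$, we have $E[r(u)]=0$ and $E[r(x)r(u)]=D(x-u)/2$, where
\[
D(s)=\frac1N\sum_{j=N+1}^{2N}\cos(2\pi_*js),\qquad D(0)=1,\qquad\int_0^1D=0,\qquad\int_0^1D^2=\frac1{2N}.
\]
The density of $(U_{-1},U_0,U_1)$ on $\{W=0\}$ is thus $\{1+\eta D(x-u)\chi(u)+\eta\chi(v)\}/2$. On $\{W=1\}$, the last two signs are reversed. Hence the observed density of $(Y_{-1},Y_0,Y_1)$ at $(x,y,z)$ is
\[
\frac12\bigg\{1+\frac{\eta D(x-y)\chi(y)}{h_1'(h_1^{-1}(z))}\bigg\}\ \text{ on }\{W=0\},\qquad
\frac12\{1-\eta D(x-y)\chi(y)\}\ \text{ on }\{W=1\}.
\]
In particular, $p^+=1/2$, $m_{-1}=m_0=1$, and $p^-(y,x)=\{1+\eta D(x-y)\chi(y)\}/2$. The $i$th derivative of $D$ is $O(N^i)$. The structure therefore belongs to $\mathcal S$ for $\eta=0$ and for $\eta=c'N^{-\beta}$, if $c'\le1/16$ is small enough.

The chi-square divergence between these two observed distributions is at most $\eta^2/\{2N(1-\eta)^2\}\le\eta^2/N$. For $n$ observations it is at most $\exp(n\eta^2/N)-1\le\exp(c'^2)-1\le1$. Their total variation distance is then at most $1/2$. By Le Cam's two-point argument, every estimator errs by at least $\eta/6$, with probability at least $1/4$, under one of the two structures. Since $\eta\ge c'2^{-\beta}r_n$, the lower bound follows. \qed

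\end{document}
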